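\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\makeatletter\let\c@equation=\c@theorem\makeatother
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\K}{\operatorname{K}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\THH}{\operatorname{THH}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\cl}[1]{\langle #1\rangle}

\begin{document}

\title{Traces of units and the second obstruction to pseudoisotopy}
\author{Claude}
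\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hatcher--Wagoner formula for the pseudoisotopies of a manifold $M$ contains one generator of order two for each non-trivial conjugacy class in $\pi_1M$. We represent these generators by the units $1+\eta g$ of a spherical group ring and ask whether they are independent. We show that in general they are not, even if $\pi_2M=0$: for a high dimensional lens space with fundamental group $\Z/3$, the group of pseudoisotopy classes has order two, where the formula gives four. When $\pi_1M$ is finite, the generators are independent if all elements of odd order are conjugate to their inverses, and dependent if some element of odd prime power order is not.
\end{abstract}

\maketitle

\section{Introduction}

Given a compact connected smooth manifold $M$ with fundamental group $\pi$, we write $\cP(M)$ for its stable pseudoisotopy space. If $\dim M\geq 9$, then $\pi_0\cP(M)$ is the group of isotopy classes of pseudoisotopies of $M$ itself \cite{I2}. Cerf \cite{C} proved that this group vanishes when $\pi$ is trivial, and for general $\pi$ Hatcher and Wagoner \cite{HW} gave the formula
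\begin{equation}\label{HWformula}
\pi_0\cP(M)\cong \Wh_2(\pi)\oplus \Wh_1^+(\pi;\Z/2)\oplus\Wh_1^+(\pi;\pi_2M).
\end{equation}
Here $\Wh_2(\pi)$ is a quotient of $\K_2(\Z\pi)$, and the last two terms form the \emph{second obstruction}. For a $\pi$-module $B$, one obtains $\Wh_1^+(\pi;B)$ from $B[\pi]$ by taking coinvariants, with $\pi$ acting on itself by conjugation, and then dividing out the terms $b\cdot1$.

Igusa \cite{I1} found that (\ref{HWformula}) needs correction when the first Postnikov invariant $k_1(M)$ is non-zero, and he replaced it by an exact sequence
\begin{equation}\label{Igusasequence}
\K_3(\Z\pi)\stackrel{\chi}{\to}\Wh_1^+(\pi;\Z/2\oplus\pi_2M)\to\pi_0\cP(M)\to\Wh_2(\pi)\to0.
\end{equation}
The $\Z/2$-component of $\chi$ is his generalized Grassmann invariant, which depends only on $\pi$. The formula (\ref{HWformula}) is usually quoted as valid whenever $k_1(M)=0$, and this presupposes that the Grassmann invariant always vanishes. In this paper we settle whether it does. The answer is negative, already for the group of order three.

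To state the result, let $\cl\pi$ be the set of conjugacy classes in $\pi$ and put
$$
W(\pi)=\Wh_1^+(\pi;\Z/2)=\F_2\cl\pi/[1].
$$
We work with the K-theoretic form of (\ref{Igusasequence}), recalled in Section \ref{linearizationsection}. In this form the homomorphism
$$
\iota_M\colon W(\pi)\to\pi_0\cP(M)
$$
takes $[g]$ to the class of the unit $1+\eta g$, where $\eta$ is the stable Hopf map. Let $\Phi$ be the squaring operation $[g]\mapsto[g^2]$. A class $[g]$ is \emph{periodic} if $\Phi^k[g]=[g]$ for some $k\geq1$, and \emph{real} if $[g]=[g^{-1}]$. For a finite cyclic subgroup $C$ we write $\sigma_C=\sum[g]$, where $g$ runs through the generators of $C$.

\begin{theorem}\label{maintheorem}
Let $M$ be a compact connected smooth manifold with fundamental group $\pi$.
\begin{enumerate}
\item[(i)] The kernel of $\iota_M$ contains $\sigma_C$ for every cyclic subgroup $C\subseteq\pi$ of odd order.
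\item[(ii)] Every element of the kernel is a sum of $\Phi$-orbits of periodic classes. If $[1]$ is the only periodic class, then $\iota_M$ is split injective.
\item[(iii)] If $\pi$ is finite, then no non-trivial real class occurs in an element of the kernel.
\end{enumerate}
\end{theorem}

No assumption on $k_1(M)$ is made. In a finite group the periodic classes are those of odd order. The coefficient of $[g]$ in $\sigma_C$, for $g$ a generator of $C$, is the order of the image of the normalizer of $C$ in $\operatorname{Aut}(C)$. If $C$ has odd prime power order, then $\operatorname{Aut}(C)$ is cyclic, so this coefficient is odd precisely when $[g]$ is not real. We therefore have the following consequence.

\begin{corollary}\label{finitecorollary}
Suppose that $\pi$ is finite. If every element of odd order is conjugate to its inverse, then $\iota_M$ is injective. If some element of odd prime power order is not conjugate to its inverse, then $\iota_M$ is not injective.
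\end{corollary}

\begin{example}\label{lensexample}
Let $L$ be a lens space of dimension at least nine whose fundamental group is generated by an element $g$ of order three. Then $\pi_2L=0$, and $\Wh_2(\Z/3)=0$ by Dunwoody \cite{D}. Thus the right hand side of (\ref{HWformula}) is $\Z/2\oplus\Z/2$. The theorem shows that the kernel of $\iota_L$ is generated by $[g]+[g^2]$, and Proposition \ref{Postnikovproposition} gives
$$
\pi_0\cP(L)\cong\Z/2.
$$
This is a statement about the order of a group, so it does not depend on how the maps in (\ref{Igusasequence}) are identified.
\end{example}

\begin{example}
Suppose that $\pi$ is finite and that $2$ generates $(\Z/n)^{\times}$ whenever $n$ is odd and is the order of an element of $\pi$. This holds for all groups of order $2^a3^b$ or $2^a5^b$. The generators of a cyclic subgroup of odd order then form a single $\Phi$-orbit, and the theorem determines the kernel of $\iota_M$. It has a basis consisting of one element $\sigma_C$ for each conjugacy class of cyclic subgroups of odd order whose generators are not real. For $\pi=(\Z/3)^r$ this is half the dimension of $W(\pi)$.
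\end{example}

\begin{example}
There are no non-trivial periodic classes if $\pi$ is residually a finite $2$-group or if $\pi$ is torsion free and hyperbolic. For such groups, part (ii) and Proposition \ref{Postnikovproposition} show that (\ref{HWformula}) is correct when $k_1(M)=0$.
\end{example}

\begin{remark}
We do not determine the kernel for every group. For instance, the theorem gives only upper and lower bounds for $\Z/7$. Corollary \ref{finitecorollary} also leaves out the finite groups in which all elements of odd prime power order are real while some other element of odd order is not.
\end{remark}

The proof starts from the work of Schlichtkrull \cite{S}, who detects units of a commutative ring spectrum $R$ by their traces in topological Hochschild homology. He shows that the trace acts on them as multiplication by $\eta$ in the spectrum of units, extending a theorem of B\"okstedt and Waldhausen \cite{BW} for the sphere. On $\pi_iR$ with $i\geq2$ this is the ordinary action of $\eta$. We need the remaining case $i=1$, where a quadratic term appears. For the unit $1+\eta g$ this term is $[g^2]$, so that the trace is $[g]+[g^2]$. This proves part (ii), and it shows that any relations must lie among the periodic classes. We then construct such relations from the cyclotomic unit $1+g$, and we exclude the real classes by using that $\K_3$ of a totally real number field is finite.

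The use of the trace to topological Hochschild homology in the study of pseudoisotopies goes back to Jahren \cite{J}, and part (ii) continues that line of work. The role of $\Phi$ is parallel to that of the Frobenius in Bass's study of traces of projective modules \cite{Ba}. The idea of multiplying a cyclotomic unit by a Bott class is borrowed from Soul\'e \cite{So}. We know of no earlier source for parts (i) and (iii), and of no earlier counterexample to (\ref{HWformula}) with $k_1(M)=0$.

In Section \ref{linearizationsection} we recall how the units $1+\eta g$ enter the algebraic K-theory of spaces. Section \ref{Hopfsection} treats the action of $\eta$ in degree one, and in Section \ref{tracesection} we apply it to the trace. The relations are constructed in Section \ref{oddsection}. In Section \ref{realsection} we deal with the real classes and complete the proof.

\subsection{Notation and conventions}
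Ring spectra are connective, and commutative means $E_{\infty}$. We write $S$ for the sphere spectrum and $S[G]=\Sigma^{\infty}G_+$. For $i\geq1$ we identify $\pi_iGL_1(R)$ with $\pi_iR$ by translation, and we let $1+a$ denote the element corresponding to $a\in\pi_iR$. Algebraic K-theory is regarded as a spectrum. Spaces are given base points when these are needed.

\section{Units and the linearization map}\label{linearizationsection}

In this section we define $\iota_M$ and $\chi$. The material is due to Waldhausen.

\subsection{The first relative K-group}
Let $R$ be a ring spectrum and let $F(R)$ be the homotopy fibre of $\K(R)\to\K(\pi_0R)$. An $n\times n$ matrix $a$ over $\pi_1R$ determines a loop $1+a$ in $GL_n(R)$. This loop becomes constant in $GL_n(\pi_0R)$, so it defines an element of $\pi_2F(R)$. By \cite[Proposition 1.2]{W1} (see also \cite{DGM}), the spectrum $F(R)$ is simply connected and there is a natural isomorphism
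$$
\pi_2F(R)\cong\HH_0(\pi_0R;\pi_1R)
$$
that takes this element to the class of the trace of $a$. We thus have a natural exact sequence
\begin{equation}\label{linearizationsequence}
\K_3(\pi_0R)\stackrel{\chi}{\to}\HH_0(\pi_0R;\pi_1R)\stackrel{j}{\to}\K_2(R)\to\K_2(\pi_0R)\to0,
\end{equation}
in which $j(a)$ is the image of $1+a$ under $\pi_2BGL_1(R)\to\K_2(R)$.

\subsection{Spherical group rings}
Let $X$ be a connected space with fundamental group $\pi$ and let $R=S[\Omega X]$, so that $\K(R)=A(X)$. The natural splitting of $\pi_1R$ into the multiples of $\eta$ and $H_1(\Omega X)$ gives
\begin{equation}\label{HHsplitting}
\HH_0(\pi_0R;\pi_1R)=\F_2\cl\pi\oplus(\pi_2X[\pi])_{\pi},
\end{equation}
where $[g]$ stands for $\eta g$. For $X=B\pi$ the second summand is zero, and we write the boundary map as
$$
\chi_{\pi}\colon\K_3(\Z\pi)\to\F_2\cl\pi.
$$
The smooth Whitehead spectrum $\Wh(X)$ is the cofibre of the split injection $\Sigma^{\infty}X_+\to A(X)$. The stable parametrized h-cobordism theorem \cite{WJR} gives $\pi_0\cP(M)\cong\pi_2\Wh(M)$.

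\begin{lemma}\label{triviallemma}
For the trivial group, an element $x\in\K_3(\Z)$ has $\chi(x)\neq0$ if and only if $x$ is not divisible by $2$. In particular $j[1]=0$.
\end{lemma}
\begin{proof}
By Cerf's theorem $\pi_2\Wh(*)=0$, so $\pi_2A(*)$ has order two. It surjects onto $\K_2(\Z)\cong\Z/2$, and hence $\chi$ is onto. Now use that $\K_3(\Z)$ is cyclic of order $48$ \cite{LS}.
\end{proof}

By naturality $j[1]=0$ for every $X$. The restriction of $j$ to the first summand in (\ref{HHsplitting}) therefore induces a natural homomorphism
$$
\iota_X\colon W(\pi)\to\pi_2\Wh(X).
$$

We shall also need the behaviour of $\chi$ under transfers. If $H\subseteq G$ has finite index, then restriction of modules gives compatible maps $\K(S[G])\to\K(S[H])$ and $\K(\Z G)\to\K(\Z H)$, both denoted $\res$.

\begin{lemma}\label{transferlemma}
Let $x\in\K_3(\Z G)$ and $h\in H$. The coefficient of the class of $h$ in $\chi_H(\res x)$ is its coefficient in $\chi_G(x)$ multiplied by the index $[Z_G(h):Z_H(h)]$ of the centralizers.
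\end{lemma}
\begin{proof}
Restriction takes the unit $1+\eta g$ to $1+\eta T$, where $T$ is the monomial matrix over $H$ that describes the action of $g$ on $S[G]$. On $\pi_2F$ it therefore takes $[g]$ to the trace $\sum[a^{-1}ga]$, summed over the cosets $aH$ fixed by $g$. The $H$-class of $h$ occurs only if $g$ is conjugate to $h$ in $G$. For $g=h$ it occurs once for each coset contained in $Z_G(h)H$.
\end{proof}

\subsection{Spaces with trivial Postnikov invariant}
Recall that $\Wh_2(\pi)$ is the cokernel of $\pi_2^s(B\pi_+)\to\K_2(\Z\pi)$, see \cite{L}.

\begin{proposition}\label{Postnikovproposition}
There is an exact sequence
$$
W(\pi)\stackrel{\iota}{\to}\pi_2\Wh(B\pi)\to\Wh_2(\pi)\to0.
$$
If $k_1(X)=0$, then $\pi_2\Wh(X)\cong\pi_2\Wh(B\pi)\oplus\Wh_1^+(\pi;\pi_2X)$.
\end{proposition}
\begin{proof}
The sequence is obtained from (\ref{linearizationsequence}) by dividing out $\pi_2^s(B\pi_+)$. For the second statement we may replace $X$ by its second Postnikov section, since a $3$-connected map induces an isomorphism on $\pi_2A$ and on $\pi_2^s$. Then $X\to B\pi$ has a section, and (\ref{linearizationsequence}) gives
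$$
\pi_2A(X)\cong\pi_2A(B\pi)\oplus(\pi_2X[\pi])_{\pi}.
$$
Similarly $\pi_2^s(X_+)\cong\pi_2^s(B\pi_+)\oplus(\pi_2X)_{\pi}$. An element $a\in\pi_2X$, viewed as a loop in $\Omega X\subseteq GL_1(R)$, maps to the class of $a\cdot1$. Passing to the quotient gives the result.
\end{proof}

\section{The Hopf map on the fundamental group of the units}\label{Hopfsection}

In this section $R$ is commutative. Then $GL_1(R)$ is the infinite loop space of a spectrum $gl_1(R)$, and multiplication by $\eta$ in this spectrum defines natural operations
$$
\eta_{\otimes}\colon\pi_iR\to\pi_{i+1}R,\qquad i\geq1.
$$
The iterated product in $R$ defines a map $r\colon\THH(R)\to R$. We use the main theorem of \cite{S} in the following form.

\begin{theorem}[Schlichtkrull]\label{Schlichtkrulltheorem}
For $i\geq1$, the operation $\eta_{\otimes}$ equals the composition
$$
\pi_iR\cong\pi_{i+1}BGL_1(R)\to\K_{i+1}(R)\stackrel{\tr}{\to}\pi_{i+1}\THH(R)\stackrel{r}{\to}\pi_{i+1}R.
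$$
\end{theorem}

For $i\geq2$ the operation is composition with a map of spheres, so it agrees with the usual action of $\eta$. For $i=1$ there is a correction term. A term of the same kind occurs in the work of Mathew and Stojanoska on Picard spectra \cite{MS}.

\begin{proposition}\label{etaproposition}
For $a\in\pi_1R$ we have $\eta_{\otimes}(a)=\eta a+a^2$.
\end{proposition}
\begin{proof}
The universal example is the free commutative ring spectrum $\bigvee_{k\geq0}D_k(S^1)$ on a class $x$ of degree one. The extended power $D_k(S^1)$ is $(k-1)$-connected, and $\pi_2D_2(S^1)\cong\Z/2$ is generated by $x^2$. Hence there are constants $c_0,c_1,c_2\in\F_2$ such that
$$
\eta_{\otimes}(a)=c_0\eta^2+c_1\eta a+c_2a^2
$$
for all $R$ and $a$. Taking $R=S$ and $a=0$ gives $c_0=0$.

To find $c_1$, consider the trivial square-zero extension $S\vee E$ by a connective spectrum $E$, and let $U(E)$ be the homotopy fibre of $gl_1(S\vee E)\to gl_1(S)$. Its underlying space is $\Omega^{\infty}E$. The ring spectrum $S\vee\Sigma S$ is the homotopy pullback of $S\to S\vee\Sigma^2S\leftarrow S$, so that $U(\Sigma S)\simeq\Omega U(\Sigma^2S)$. On $\pi_2U(\Sigma^2S)$ the action of $\eta$ is composition with the Hopf map $S^3\to S^2$, and it is non-zero on the generator. Thus $\eta_{\otimes}(a)\neq0$ for the generator $a$ of $\pi_1U(\Sigma S)$. Since $a^2=0$, we get $c_1=1$.

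Finally, let $R=S[\mathbb T]$ for the circle group $\mathbb T$, and let $a$ be the image of a generator of $\pi_1\mathbb T$. The map $\mathbb T\to GL_1(R)$ is an infinite loop map and $\pi_2\mathbb T=0$, so $\eta_{\otimes}(a)=0$. On the other hand $\eta a\neq0$, because $a$ projects to a generator of $\pi_1\Sigma^{\infty}\mathbb T$. This forces $c_2=1$.
\end{proof}

\section{The traces of the units $1+\eta g$}\label{tracesection}

In this section $\pi$ is an arbitrary group. We identify $\THH(S[\pi])$ with the suspension spectrum of the cyclic bar construction $B^{\mathrm{cy}}\pi\simeq L(B\pi)$. The restriction of the trace to $\Sigma^{\infty}B\pi_+$ is then induced by the inclusion of the constant loops, see \cite{BHM}. The free loop space maps to its set of components $\cl\pi$, and it maps to $B\pi$ by evaluation. Composing with the trace, we get natural homomorphisms
$$
\rho\colon\pi_2A(B\pi)\to\pi_2^s(\cl\pi_+)=\F_2\cl\pi,\qquad
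e\colon\pi_2A(B\pi)\to\pi_2^s(B\pi_+).
$$
Here $e$ is a retraction onto the subgroup $\pi_2^s(B\pi_+)$, and $\rho$ takes this subgroup to the multiples of $[1]$.

\begin{proposition}\label{traceproposition}
For $g\in\pi$ we have $\rho j[g]=[g]+[g^2]$. If $[g]$ is periodic, then $ej[g]=0$.
\end{proposition}
\begin{proof}
By naturality it suffices to prove the first formula for the generator $t$ of an infinite cyclic group. In this case $S[\pi]$ is commutative. The map $r$ is induced by the iterated product $B^{\mathrm{cy}}\pi\to\pi$, which is the projection to the set of components. Theorem \ref{Schlichtkrulltheorem} and Proposition \ref{etaproposition} give
$$
\rho j[t]=\eta_{\otimes}(\eta t)=\eta^2t+\eta^2t^2,
$$
as required.

The element $ej[t]\in\pi_2^s(S^1_+)$ maps to $ej[1]=0$ in $\pi_2^s(S^0)$, so it is a multiple of $\eta[S^1]$. For general $g$ it follows that $ej[g]$ is a multiple of $\eta\bar g$, where $\bar g$ is the class of $g$ in $\pi_1^s(B\pi)=H_1(\pi)$. If $[g]$ is periodic, then $\bar g$ is annihilated by an odd number $2^k-1$, and hence $\eta\bar g=0$.
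\end{proof}

We next describe the kernel of $1+\Phi$. Suppose that $f\in\F_2\cl\pi$ and that $(1+\Phi)f$ is a multiple of $[1]$. The coefficients of $(1+\Phi)f$ have sum zero, so in fact $\Phi f=f$. The support of $f$ is then a finite set contained in its own image under $\Phi$, and is therefore permuted by $\Phi$. Consequently $f$ is a sum of $\Phi$-orbits of periodic classes.

\begin{corollary}\label{kernelcorollary}
An element $f\in\F_2\cl\pi$ maps to zero in $\pi_2\Wh(B\pi)$ if and only if it lies in the image of $\chi_{\pi}$. Every such $f$ is a sum of $\Phi$-orbits of periodic classes. If $[1]$ is the only periodic class, then $\iota_{B\pi}$ is split injective.
\end{corollary}
\begin{proof}
The image of $\chi_{\pi}$ maps to zero by (\ref{linearizationsequence}). Conversely, suppose that $jf\in\pi_2^s(B\pi_+)$. Then $(1+\Phi)f=\rho jf$ is a multiple of $[1]$, so $f$ is a sum of orbits of periodic classes. Proposition \ref{traceproposition} now gives $jf=ejf=0$, which means that $f$ is in the image of $\chi_{\pi}$.

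For the last statement, note that $\rho$ induces a map $\pi_2\Wh(B\pi)\to W(\pi)$ whose composite with $\iota_{B\pi}$ is $1+\Phi$. Under the hypothesis this is an injective map of $\F_2$-vector spaces, and so it has a left inverse.
\end{proof}

\section{Cyclic groups of odd order}\label{oddsection}

In this section we construct the relations in part (i) of Theorem \ref{maintheorem}.

\subsection{Units and K-theory with coefficients}
For a spectrum $E$ we write $\pi_i(E;\Z/2)=\pi_i(E\wedge S/2)$, and we let $\delta$ denote the Bockstein. Choose $b\in\pi_2(S/2)$ with $\delta b=\eta$. Smashing with $b$ gives a natural map $\pi_1E\to\pi_3(E;\Z/2)$. In particular, a unit $u$ in a commutative ring $\Lambda$ determines an element
$$
b\cdot u\in\K_3(\Lambda;\Z/2)\qquad\text{with}\qquad\delta(b\cdot u)=\eta u=\{-1,u\}.
$$

We shall use the description of the K-theory of a finite field of odd order $q$, see \cite{Q} and \cite[VIII]{May}. After $2$-completion there is a cofibration sequence
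\begin{equation}\label{Quillensequence}
\K(\F_q)\to ku\xrightarrow{\psi^q-1}bu,
\end{equation}
where $bu$ is the simply connected cover of $ku$ and the first map preserves the units.

\begin{lemma}\label{twolemma}
The element $b\cdot2\in\K_3(\Z[1/2];\Z/2)$ is non-zero.
\end{lemma}
\begin{proof}
We show that its image in $\K_3(\F_3;\Z/2)$ is non-zero. Let $\beta\in\pi_2bu$ be the Bott class and let $\partial$ be the boundary map of (\ref{Quillensequence}). The unit $2$ is the generator $\partial\beta$ of $\K_1(\F_3)$. The complex $e$-invariant of $\eta$ is $1/2$ \cite{A}, so $b$ maps to the reduction of $\beta$ in $\pi_2(ku;\Z/2)$. Hence $b\cdot2=\partial(b\cdot\beta)=\partial(\beta^2)$. This is non-zero, because $\psi^3-1$ vanishes on $\pi_4(ku;\Z/2)$.
\end{proof}

\begin{lemma}\label{unitlemma}
Let $R$ be a commutative ring spectrum with $2\pi_1R=0$. If $x\in\K_3(\pi_0R)$ reduces modulo $2$ to $b\cdot u$ for a unit $u$ of $\pi_0R$, then $\chi(x)=0$.
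\end{lemma}
\begin{proof}
The unit $u$ defines a class in $\K_1(R)$, so $b\cdot u$ lifts to $\K_3(R;\Z/2)$. Its boundary in $\pi_2(F(R);\Z/2)$ is therefore zero. This boundary is the reduction of $\chi(x)$, and reduction is injective because $\pi_2F(R)$ is annihilated by $2$.
\end{proof}

\subsection{The cyclotomic unit}
Let $C$ be a cyclic group of odd order $n>1$ with generator $g$, and put $N=1+g+\dots+g^{n-1}$. The ring $\Z_{(2)}C$ is the product of the Dedekind domains $\Z_{(2)}[\zeta_d]$ for $d\mid n$, and $\F_2C$ is a product of finite fields. The idempotents split $S_{(2)}[C]$ into a corresponding product of commutative ring spectra. If $R$ is a factor of this product, then $\pi_1R=\pi_0R/2$.

\begin{proposition}\label{relationproposition}
There is an element $x\in\K_3(\Z C)$ with $\chi_C(x)=N$.
\end{proposition}
\begin{proof}
Since $(1+g)(1-g+g^2-\dots+g^{n-1})=2$, the element $u=1+g$ is a unit in $\Z[1/2]C$. The Steinberg relation $\{-g,1+g\}=0$ holds in $\K_2(\Z[1/2]C)$ by \cite[Lemma 9.8]{Mi}. It gives $\{-1,u\}=-\{g,u\}$. The left hand side is annihilated by $2$ and the right hand side by $n$, so both are zero. Thus $b\cdot u$ has trivial Bockstein and is the reduction of an element of $\K_3(\Z[1/2]C)$.

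As $\Z_{(2)}C$ is regular, localization and d\'evissage \cite[Chapter V]{We} give an exact sequence
$$
\K_3(\Z C)\to\K_3(\Z[1/2]C)\to\K_2(\F_2C)=0.
$$
We may therefore choose $x\in\K_3(\Z C)$ with image $b\cdot u$ in $\K_3(\Z[1/2]C;\Z/2)$. We compute $\chi_C(x)$ on the two factors of
$$
\Z_{(2)}C=\Z_{(2)}\times\cO,\qquad\cO=\Z_{(2)}C/(N).
$$

The augmentation takes $u$ to $2$. By Lemma \ref{twolemma}, the image of $x$ in $\K_3(\Z)$ is not divisible by $2$. Hence $\chi_C(x)$ has augmentation $1$ by Lemma \ref{triviallemma}.

In $\cO$ the element $u$ is already a unit, since the polynomials $1+t$ and $1+t+\dots+t^{n-1}$ are coprime over $\F_2$. The map
$$
\K_3(\cO;\Z/2)\to\K_3(\cO[1/2];\Z/2)
$$
is injective, because $\K_3(\cO/2;\Z/2)=0$ for a product of finite fields of characteristic two. So the image of $x$ in $\K_3(\cO)$ reduces to $b\cdot u$. Applying Lemma \ref{unitlemma} to the factor of $S_{(2)}[C]$ with $\pi_0=\cO$, we find that $\chi_C(x)$ maps to zero in $\cO/2$.

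The only element of $\F_2C$ with augmentation $1$ and image zero in $\cO/2$ is $N$.
\end{proof}

\begin{corollary}\label{relationcorollary}
Let $X$ be a connected space and let $C\subseteq\pi_1X$ be cyclic of odd order $n$. Then $\iota_X(\sigma_C)=0$.
\end{corollary}
\begin{proof}
The element $N$ is the sum of the $\sigma_D$ over all subgroups $D\subseteq C$. By induction on $n$ it is enough to prove that $\iota_X(N)=0$. Passing to a covering space, we may assume that $\pi_1X=C$.

Choose a map $X\to X'$ that is an isomorphism on $\pi_1$ and induces the localization $\pi_2X\to\pi_2X[1/n]$ on $\pi_2$, where $X'$ has no higher homotopy groups. The Postnikov invariant of $X'$ lies in $H^3(C;\pi_2X[1/n])=0$, so $X'\to BC$ has a section. Let $x$ be as in Proposition \ref{relationproposition}. By naturality with respect to the section, its boundary for $X'$ is $(N,0)$ in the decomposition (\ref{HHsplitting}). Its boundary for $X$ is then $(N,w)$, where $w$ is annihilated by a power of $n$. An odd multiple of $x$ therefore has boundary $(N,0)$, and $j(N,0)=0$.
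\end{proof}

\section{Elements conjugate to their inverses}\label{realsection}

In this section we show that the non-trivial real classes of a finite group do not occur in the image of $\chi$. We begin with a statement about cyclic groups.

\begin{lemma}\label{inversionlemma}
Let $C$ be cyclic of odd order $n>1$, and let $y\in\K_3(\Z C)$ be fixed by the automorphism $g\mapsto g^{-1}$. Then $\chi_C(y)$ is a multiple of $[1]$.
\end{lemma}
\begin{proof}
All K-groups in this proof are localized at $2$. Let $E=\Q(\zeta_n)$, with ring of integers $\cO_E$. We use three standard facts, for which see \cite[Chapters V and VI]{We}: the map $\K_3(\cO_E)\to\K_3(E)$ is an isomorphism; the torsion subgroup of $\K_3(E)$ is cyclic, since $E$ is totally imaginary; and $\K_3$ of the maximal real subfield of $E$ is finite.

The factor of $S_{(2)}[C]$ with $\pi_0=\Z_{(2)}[\zeta_n]$ gives a homomorphism
$$
\chi_E\colon\K_3(\cO_E)\to\cO_E/2.
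$$
Let $\lambda$ be the image in $\K_3(\cO_E)$ of a generator of $\K_3(\Z)$. By Lemma \ref{triviallemma} and naturality, $\chi_E(\lambda)=1$. Thus $\lambda$ is a torsion element that is not divisible by $2$, and so it generates the torsion subgroup.

For a character $\psi\colon C\to\cO_E^{\times}$, the element $\psi_*y\in\K_3(\cO_E)$ is fixed by complex conjugation. Twice this element therefore comes from the maximal real subfield. Hence it is torsion, and we may write $\psi_*y=m_{\psi}\lambda$ with $m_{\psi}\in\Z$. Each $\psi$ is an endomorphism of $C$ followed by the projection to our chosen factor, so it is induced by a map of ring spectra. Naturality gives
\begin{equation}\label{characterequation}
\psi(\chi_C(y))=\chi_E(\psi_*y)=m_{\psi}\quad\text{in }\cO_E/2.
\end{equation}

We claim that the parity of $m_{\psi}$ is independent of $\psi$. It suffices to compare two characters $\psi$ and $\psi'$ whose quotient has order a power of a prime $\ell$ dividing $n$. Let $\F_q$ be a residue field of $\cO_E$ of characteristic $\ell$. The two characters agree in $\F_q$, so $m_{\psi}-m_{\psi'}$ annihilates the image of $\lambda$ in $\K_3(\F_q)$. This image is non-zero. Indeed, by (\ref{Quillensequence}) the complex $e$-invariant factors $2$-locally through $\pi_3^s(S^0)\to\K_3(\Z)\to\K_3(\F_q)$, and its value on a generator of $\pi_3^s(S^0)$ has order $12$ \cite{A}. As $\K_3(\F_q)$ is now a finite $2$-group, $m_{\psi}-m_{\psi'}$ is even. This proves the claim.

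Since $n$ is odd, an element of $\F_2C$ is determined by its images in $\cO_E/2$ under all the characters. It follows from (\ref{characterequation}) that $\chi_C(y)=m[1]$, where $m$ is the common parity.
\end{proof}

\begin{proposition}\label{realproposition}
Let $G$ be a finite group and let $g\neq1$ be conjugate to $g^{-1}$. Then $[g]$ has coefficient zero in $\chi_G(x)$ for every $x\in\K_3(\Z G)$.
\end{proposition}
\begin{proof}
By Corollary \ref{kernelcorollary} we may assume that $g$ has odd order. Let $C$ be the subgroup generated by $g$, and let $P$ be a Sylow $2$-subgroup of its normalizer. The subgroup $P_0=P\cap Z_G(g)$ is a Sylow $2$-subgroup of $Z_G(g)$, and it is normal in $H=C\rtimes P$. Put $\bar H=H/P_0$. The image of $P$ in the abelian group $\operatorname{Aut}(C)$ is the Sylow $2$-subgroup of the image of the normalizer, so it contains the inversion.

Let $y$ be the image of $x$ under the composition
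$$
\K_3(\Z G)\stackrel{\res}{\to}\K_3(\Z H)\to\K_3(\Z\bar H)\stackrel{\res}{\to}\K_3(\Z C).
$$
None of the three maps changes the coefficient of the class of $g$ in the value of $\chi$. For the two restrictions this follows from Lemma \ref{transferlemma}, since $Z_H(g)=C\times P_0$ has odd index in $Z_G(g)$ and $Z_{\bar H}(g)=C$. For the middle map, Corollary \ref{kernelcorollary} shows that the image of $\chi_H$ involves only classes of odd order. These are the classes contained in $C$, and they remain distinct in $\bar H$.

An element restricted from $\bar H$ is fixed under conjugation by $\bar H$. In particular $y$ is fixed by the inversion of $C$. By Lemma \ref{inversionlemma}, the coefficient of $g$ in $\chi_C(y)$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maintheorem}]
Part (i) is Corollary \ref{relationcorollary}. The classifying map $M\to B\pi$ gives a factorization of $\iota_{B\pi}$ as
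$$
W(\pi)\stackrel{\iota_M}{\to}\pi_2\Wh(M)\to\pi_2\Wh(B\pi).
$$
Hence the kernel of $\iota_M$ is contained in that of $\iota_{B\pi}$, and a left inverse of $\iota_{B\pi}$ gives one of $\iota_M$. Part (ii) therefore follows from Corollary \ref{kernelcorollary}. The same corollary shows that every element of the kernel is represented by a value of $\chi_{\pi}$, so part (iii) follows from Proposition \ref{realproposition}.
\end{proof}

\end{document}
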